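\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\BigArb}{BigArb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}

\title[Short proofs for random quadratic sequences]{Short proofs for the Galois theory of random quadratic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doyle, Healey, Hindes, and Jones studied the arboreal representations of random sequences drawn from a set $S=\{x^2+c_1,\dots,x^2+c_s\}$. They showed that, for a proportion of the sets over $\Z[t]$ tending to $1$ with $s$, the representation is big with positive probability. We give a shorter proof, which shows that the proportion equals $1$ for every $s$. We also give short proofs of their classification of a finite-orbit obstruction over $\Q$ and of their density-zero theorem for prime divisors. These use no classification of rational periodic points, no martingales, and no form of Siegel's theorem.
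\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic not $2$, and let $S=\{\phi_1,\dots,\phi_s\}$ with $\phi_i=x^2+c_i\in K[x]$. For a sequence $\gamma=(\theta_n)_{n\geq1}$ in $\Phi_S=S^{\mathbb{N}}$, put $\gamma_0=x$ and $\gamma_n=\theta_1\circ\dots\circ\theta_n$. Write $R_n$ for the set of roots of $\gamma_n$, and $K_n=K(R_n)$. If every $\gamma_n$ is separable, we call $\gamma$ \emph{separable}. In that case, joining each $\beta\in R_n$ to $\theta_n(\beta)\in R_{n-1}$ makes the disjoint union of the $R_n$ into a binary rooted tree $T_\gamma$, and the groups $G_n=\Gal(K_n/K)$ give the \emph{arboreal representation}
\[G_\gamma=\varprojlim G_n\leq\Aut(T_\gamma).\]
Throughout, $\nu$ is any probability measure giving positive mass to each element of $S$, and $\bar\nu$ is the product measure on $\Phi_S$. The size of $G_\gamma$ for $\bar\nu$-random $\gamma$ was investigated by Doyle, Healey, Hindes, and Jones \cite{DHHJ}. Our purpose is to prove their main results more simply, starting from textbook facts.

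The first result concerns an obstruction to finite index. Let $\Orb_S(P)$ be the smallest set that contains $P$ and is mapped into itself by each $\phi_i$. When this set is finite, $P$ is a \emph{finite orbit point}.

\begin{theorem}[{\cite[Theorem 1.1]{DHHJ}}]\label{thm:obstruction}
Suppose that $\Orb_S(0)$ contains a finite orbit point.
\begin{enumerate}
\item[\textup{(1)}] If $K=\Q$, then $\{c_1,\dots,c_s\}$ is one of
\[\{0\},\quad\{-1\},\quad\{0,-1\},\quad\{-2\},\quad\{-2,-3\},\quad\{-2,-6\}.\]
Conversely, these six sets satisfy the hypothesis.
\item[\textup{(2)}] For any $K$, the separable $\gamma$ with $[\Aut(T_\gamma):G_\gamma]<\infty$ form a $\bar\nu$-null set.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{DHHJ}, part (1) is deduced from the classification of finite orbit points in \cite{HindesFinite}, together with eight quartic inequalities. Part (2) is then proved over $\Q$ for the sets on the list, using ramification theory for four of them and Eisenstein's criterion for the other two. We obtain (1) by looking at the largest element of a finite orbit, and (2) by comparing signs of permutations. In particular, (2) needs no irreducibility hypothesis, as was anticipated in \cite[\S4]{DHHJ}.
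\end{remark}

The central result of \cite{DHHJ} goes in the opposite direction. Call $\gamma$ \emph{stable} if every $\gamma_n$ is irreducible over $K$, and call $K_n/K_{n-1}$ \emph{maximal} if its degree is $2^{2^{n-1}}$. A stable sequence with infinitely many maximal steps is \emph{big}, and $\BigArb(S,K)$ is the set of big sequences. For positive integers $d,s,B$, let $\mathcal{S}(d,s,B)$ be the collection of $s$-element sets $S$ in which each $c_i\in\Z[t]$ has degree at most $d$ and coefficients in $[-B,B]$.

\begin{theorem}\label{thm:most}
For all $d,s\geq1$ and all $B$ for which $\mathcal{S}(d,s,B)$ is nonempty,
\[\frac{\#\big\{S\in\mathcal{S}(d,s,B)\,:\,\bar\nu\big(\BigArb(S,\Q(t))\big)>0\big\}}{\#\mathcal{S}(d,s,B)}\;\geq\;1-\frac{s}{\sqrt B}.\]
In particular, this proportion tends to $1$ as $B\to\infty$.
\end{theorem}

This contains \cite[Theorem 1.3]{DHHJ}. With $r_d=2^{-\lfloor d/2\rfloor-1}$ and $s\geq2$, that theorem bounds the lower limit of the same proportion from below by
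\[1-(1-r_d)^s\quad(d\text{ even}),\qquad 1-(1-r_d)^s-2^{-s}+\big(\tfrac12-r_d\big)^s\quad(d\text{ odd}),\]
and both numbers are less than $1$. We deduce Theorem \ref{thm:most} from the following criterion.

\begin{theorem}\label{thm:tool}
Suppose that $c_1,\dots,c_s\in\Z[t]$ have a common degree $d\geq1$ and that each $\phi_i$ is irreducible over $\Q(t)$. Then there are indices $j$ and $k$ such that $\gamma$ is big over $\Q(t)$ whenever $\theta_1=\theta_2=\phi_j$ and $\theta_n=\phi_k$ for infinitely many $n$.
\end{theorem}

\begin{remark}
As in \cite[\S5]{DHHJ}, which builds on \cite{HindesAvg}, we differentiate $\gamma_n(0)$ and reduce modulo $2$. This device goes back to Gleason; see \cite{Buff}. In \cite{DHHJ} it is used to make $\gamma_n(0)$ square-free. That requires parity conditions on the coefficients, and leads to separate counts for even and odd $d$. Here we only bound the number of multiple roots in one $2$-adic disc. Since the number of roots in the disc grows exponentially along a subsequence, new simple roots must keep appearing. No parity conditions arise, and the count reduces to a union bound. Doyle and Hindes \cite{DH} have since obtained big representations for sets of polynomials $x^m+c_i$ from $abc$-type inequalities, but their theorem requires $m>12$.
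\end{remark}

Finally, let $K$ be a number field and $a_0\in K$. Let $P(\gamma,a_0)$ be the set of primes of $K$ at which some nonzero term of $(\gamma_n(a_0))_{n\geq0}$ has positive valuation.

\begin{theorem}[{\cite[Theorem 1.5]{DHHJ}}]\label{thm:density}
If $K$ is a number field and $\gamma\in\BigArb(S,K)$, then $P(\gamma,a_0)$ has natural density zero for every $a_0\in K$.
\end{theorem}

\begin{remark}
Following Odoni \cite{Odoni} and Jones \cite{JonesTowers,JonesDensity}, one must show that few elements of $G_n$ fix a root. The proof in \cite{DHHJ} uses martingale convergence. For this it must control the steps that are not maximal, which it does with Siegel's theorem and a result of \cite{JonesTowers} on central elements of permutation groups. We replace all three ingredients by Burnside's lemma and convexity, and need no information about those steps.
\end{remark}

The paper is arranged as follows. Section \ref{sec:tools} proves the two Galois-theoretic criteria that we need. Sections \ref{sec:orbits} and \ref{sec:index} treat the two parts of Theorem \ref{thm:obstruction}. Theorems \ref{thm:tool} and \ref{thm:most} are proved in Section \ref{sec:Zt}, and Theorem \ref{thm:density} in Section \ref{sec:density}. The last four sections are independent of one another.

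\section{Criteria for stability and maximality}\label{sec:tools}

The two lemmas of this section are versions of standard criteria; see \cite{Stoll} and \cite[\S6]{HindesHeight}. We include their proofs. Write $\theta_n=x^2+b_n$. If $\gamma_{n-1}$ is separable, then $\gamma_n=\prod_{\alpha\in R_{n-1}}(x^2+b_n-\alpha)$. Hence $R_n$ consists of the pairs $\pm\sqrt{\alpha-b_n}$, and
\begin{equation}\label{eq:norm}
\prod_{\alpha\in R_{n-1}}(\alpha-b_n)=
\begin{cases}-\gamma_1(0)&\text{if }n=1,\\ \phantom{-}\gamma_n(0)&\text{if }n\geq2.\end{cases}
\end{equation}

\begin{lemma}\label{lem:stable}
If none of $-\gamma_1(0),\gamma_2(0),\gamma_3(0),\dots$ is a square in $K$, then $\gamma$ is stable.
\end{lemma}

\begin{proof}
Suppose inductively that $\gamma_{n-1}$ is irreducible, and let $\alpha$ be one of its roots. The norm of $\alpha-b_n$ from $K(\alpha)$ to $K$ is \eqref{eq:norm}, so $\alpha-b_n$ is not a square in $K(\alpha)$. Therefore the root $\sqrt{\alpha-b_n}$ of $\gamma_n$ has degree $2^n$ over $K$.
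\end{proof}

When the $c_i$ are polynomials in $t$, so is $\gamma_n(0)$. A root $\tau\in\Qbar$ of this polynomial is \emph{primitive} if it is not a root of $\gamma_m(0)$ for any $1\leq m<n$.

\begin{lemma}\label{lem:maximal}
Let $c_1,\dots,c_s\in\Q[t]$, and let $\gamma$ be stable over $K=\Q(t)$. If $\gamma_n(0)$ has a primitive simple root $\tau$, then $K_n/K_{n-1}$ is maximal.
\end{lemma}

\begin{proof}
By the chain rule,
\[\frac{\partial\gamma_{n-1}}{\partial x}=\prod_{m=1}^{n-1}2\,(\theta_{m+1}\circ\dots\circ\theta_{n-1})(x),\]
where the empty composition is $x$. At a common zero of $\gamma_{n-1}$ and the $m$th factor, $\gamma_m(0)$ vanishes. Since $\tau$ is primitive, $\gamma_{n-1}$ therefore has distinct roots when $t=\tau$. By Hensel's lemma it splits over $\Qbar[[t-\tau]]$. The order of vanishing at $\tau$ thus gives a valuation $v\colon K_{n-1}^\times\to\Z$ with $v(\alpha-b_n)\geq0$ for all $\alpha\in R_{n-1}$. By \eqref{eq:norm}, these integers add up to $1$. So one of them, say $v(\alpha_0-b_n)$, is $1$ and the others are $0$.

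Let $A\subseteq R_{n-1}$ be nonempty. By stability, $\alpha_0\in\sigma(A)$ for some $\sigma\in G_{n-1}$. Then $\sigma\big(\prod_{\alpha\in A}(\alpha-b_n)\big)$ has valuation $1$, so the product is not a square in $K_{n-1}$. The $2^{n-1}$ elements $\alpha-b_n$ are thus independent modulo squares. By Kummer theory, their square roots generate an extension of degree $2^{2^{n-1}}$.
\end{proof}

\section{Finite orbits reachable from zero}\label{sec:orbits}

We apply one escape argument, first $p$-adically and then over the reals. The $p$-adic step is a condensed form of the valuation argument in \cite[\S3]{DHHJ}.

\begin{proof}[Proof of Theorem \ref{thm:obstruction}, part \textup{(1)}]
Let $F\subseteq\Orb_S(0)$ be a finite orbit. Some nonempty composition of maps in $S$ sends $0$ into $F$, so the orbit of some $c_i$ meets $F$. Consequently:
\begin{equation}\label{eq:escape}
\text{a set disjoint from $F$ and preserved by every $\phi_i$ cannot contain every $c_i$.}
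\end{equation}

Let $p$ be a prime, and choose $a\in F$ with $M=|a|_p$ maximal. Suppose that $M>1$. Then $|a^2+c_i|_p\leq M<M^2$ forces $|c_i|_p=M^2$ for all $i$. So the set $\{x\in\Q:|x|_p>M\}$ contains every $c_i$. It is preserved by every $\phi_i$, since $|x^2+c_i|_p=|x|_p^2$ on it. This contradicts \eqref{eq:escape}. Hence $F\subseteq\Z$, and then $c_i=\phi_i(a)-a^2\in\Z$.

Now choose $a\in F$ with the ordinary absolute value $M=|a|$ maximal. Then
\begin{equation}\label{eq:window}
|M^2+c_i|\leq M\qquad\text{for all }i.
\end{equation}
An integer $x$ with $|x|>M$ satisfies $\phi_i(x)\geq(M+1)^2-M^2-M>M$. So \eqref{eq:escape} gives an index $k$ with $|c_k|\leq M$. By \eqref{eq:window} we get $M^2\leq2M$, that is, $M\leq2$.

\smallskip\noindent\textbf{Case 1: $M\leq1$.}
By \eqref{eq:window}, every $c_i$ lies in $\{0,-1,-2\}$. Suppose that $-2$ occurs. Then $0\notin F$, so $F\subseteq\{\pm1\}$, and so $-1$ does not occur. But then $\Orb_S(0)$ consists of even integers and cannot contain $F$. Thus $\{c_1,\dots,c_s\}\subseteq\{0,-1\}$, which gives the first three sets.

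\smallskip\noindent\textbf{Case 2: $M=2$.}
Here $-6\leq c_i\leq-2$ for all $i$, and $c_k=-2$. No orbit starting at $a=\pm2$ may leave $[-2,2]$. This excludes $-4$, which gives $a\mapsto0\mapsto-4$, and $-5$, which gives $a\mapsto-1\mapsto-4$. It also prevents $-3$ and $-6$ from occurring together, since they give $a\mapsto1\mapsto-5$. The last three sets remain.

\smallskip
Conversely, $\Orb_S(0)\subseteq\{0,\pm1\}$ for the first three sets. For the last three, $-2\in\Orb_S(0)$ and $\Orb_S(-2)\subseteq\{\pm1,\pm2\}$.
\end{proof}

\section{Representations of infinite index}\label{sec:index}

We use the familiar correspondence between the sign characters of $\Aut(T_\gamma)$ and the square roots of the $\gamma_n(0)$. See \cite{Stoll,FPC} for a single polynomial, and \cite[\S2]{FP} for sequences.

\begin{lemma}\label{lem:signs}
If $\gamma$ is separable and $\gamma_n(0)$ takes the same value for all $n$ in an infinite set $I$, then $G_\gamma$ has infinite index in $\Aut(T_\gamma)$.
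\end{lemma}

\begin{proof}
We may assume that $1\notin I$. For $\sigma\in\Aut(T_\gamma)$, let $\varepsilon_n(\sigma)$ be the sign of the permutation that $\sigma$ induces on $R_n$. Choose one element from each pair $\pm\beta$ in $R_n$, and let $\delta_n$ be their product, which is nonzero by separability. Permuting the pairs while respecting these choices is an even permutation, and each exchange within a pair is odd. Hence $\sigma(\delta_n)=\varepsilon_n(\sigma)\delta_n$ for $\sigma\in G_\gamma$. By \eqref{eq:norm}, $\delta_n^2=\gamma_n(0)$ for $n\in I$. These $\delta_n$ therefore agree up to sign, and so the characters $\varepsilon_n$ with $n\in I$ all agree on $G_\gamma$.

Let $\rho_n\in\Aut(T_\gamma)$ be an involution that exchanges the two subtrees above one vertex of $R_{n-1}$ and fixes everything else. On $R_m$ it is trivial if $m<n$, and it is a product of $2^{m-n}$ transpositions if $m\geq n$. So $\varepsilon_m(\rho_n)=-1$ exactly when $m=n$. For distinct $l,m,n\in I$, the characters $\varepsilon_l$ and $\varepsilon_n$ differ at $\rho_m^{-1}\rho_n$, which is therefore not in $G_\gamma$. Thus the $\rho_n$ with $n\in I$ lie in distinct cosets of $G_\gamma$.
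\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}, part \textup{(2)}]
Let $P=\psi_1\circ\dots\circ\psi_\ell(0)$ be a finite orbit point, with $\psi_i\in S$ and $\ell\geq1$. Cut $\gamma$ into consecutive blocks of length $\ell$. The blocks are independent and identically distributed, so almost surely infinitely many of them equal $(\psi_1,\dots,\psi_\ell)$. If such a block ends at position $n$, then $\gamma_n(0)=\gamma_{n-\ell}(P)$ lies in the finite set $\Orb_S(P)$. Some value therefore occurs infinitely often, and Lemma \ref{lem:signs} applies whenever $\gamma$ is separable.
\end{proof}

\section{Big representations over $\Z[t]$}\label{sec:Zt}

In this section $|\cdot|$ is a fixed extension of the $2$-adic absolute value to $\Qbar$, and $\cO=\{\tau\in\Qbar:|\tau|\leq1\}$. A bar denotes reduction modulo the maximal ideal of $\cO$, and a prime denotes $d/dt$. For $f\in\cO[t]$ with $\bar f\neq0$, we recall that
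\begin{equation}\label{eq:roots}
\text{$f$ has exactly $\deg\bar f$ roots in $\cO$, counted with multiplicity.}
\end{equation}
Indeed, write $f=u\prod_{|\tau|\leq1}(t-\tau)\prod_{|\tau|>1}(1-t/\tau)$. Then $f/u$ lies in $\cO[t]$ and reduces to $\prod_{|\tau|\leq1}(t-\bar\tau)$. As both $f$ and $f/u$ have nonzero reduction, $|u|=1$.

\begin{proposition}\label{prop:simple}
Suppose that $c_1,\dots,c_s\in\Z[t]$ are not all constant. Then there are indices $j$ and $k$ with the following property. If $\theta_1=\phi_j$ and $\theta_n=\phi_k$ for infinitely many $n$, then infinitely many of the polynomials $f_n=\gamma_n(0)$ have a primitive simple root.
\end{proposition}

\begin{proof}
Let $d=\max_i\deg c_i$. Among the nonconstant terms $at^e$ of all the $c_i$, take one with $|a|^{1/e}$ maximal, and choose $\lambda\in\Qbar$ with $a\lambda^e=1$. Replacing $t$ by $\lambda t$ does not affect the conclusion. We may therefore assume instead that all $c_i$ lie in $\cO[t]$ and that some $\bar c_i$ is nonconstant. Choose $k$ so that $\deg\bar c_k$ is maximal. Let $\mu\neq0$ be a coefficient of largest absolute value among all coefficients of $c_1',\dots,c_s'$, and choose $j$ so that $\mu$ occurs in $c_j'$.

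First we bound the multiple roots. The polynomials $z\in\cO[t]$ with $z'/\mu\in\cO[t]$ form a ring. This ring contains every $c_i$, and hence all of $\Orb_S(0)$. Since $\theta_1=\phi_j$, we have $f_n=z^2+c_j$ with $z\in\Orb_S(0)$, and so
\[f_n'/\mu=c_j'/\mu+2z\,(z'/\mu).\]
Thus $f_n'/\mu$ has the same reduction as $c_j'/\mu$, which is nonzero and of degree less than $d$. In particular $f_n\neq0$, and \eqref{eq:roots} shows that
\begin{equation}\label{eq:few}
\text{$f_n'$ has fewer than $d$ roots in $\cO$, counted with multiplicity.}
\end{equation}

Now let $N_n$ be the number of distinct roots of $f_1\cdots f_n$ in $\cO$. Each map $z\mapsto z^2+\bar c_i$ doubles the degree of any polynomial of degree at least $\deg\bar c_k$. So if $\theta_n=\phi_k$, then $\deg\bar f_n=2^{n-1}\deg\bar c_k\geq2^{n-1}$. A root of $f_n$ of multiplicity $m$ is a root of $f_n'$ of multiplicity $m-1$. By \eqref{eq:roots} and \eqref{eq:few}, it follows that
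\[N_n>2^{n-1}-d\qquad\text{for infinitely many }n.\]
On the other hand, if every primitive root of $f_n$ is multiple, then $N_n<N_{n-1}+d$ by \eqref{eq:few}. Were this so for all large $n$, we would have $N_n=O(n)$, a contradiction.
\end{proof}

It remains to check stability and to count.

\begin{proof}[Proof of Theorem \ref{thm:tool}]
Take $j$ and $k$ from Proposition \ref{prop:simple}. By Lemma \ref{lem:maximal}, it suffices to show that $\gamma$ is stable when $\theta_1=\theta_2=\phi_j$.

Suppose that $z,c\in\Q[t]$, that $c\neq0$, and that $z^2+c=y^2$ with $y\in\Q(t)$. Then $y\in\Q[t]$ and both $y\pm z$ divide $c$, so $\deg z\leq\deg c$. It follows that $\gamma_2(0)=(c_j+\frac12)^2-\frac14$ is not a square. Neither is $\gamma_n(0)$ for $n\geq3$, since it equals $z^2+c_j$ with $\deg z=2^{n-2}d>d$. Lastly, $-\gamma_1(0)=-c_j$ is not a square because $\phi_j$ is irreducible. Now apply Lemma \ref{lem:stable}.
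\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:most}]
Call a polynomial \emph{bad} if its coefficient of $t^d$ is $-m^2$ for an integer $m\geq0$. If no $c_i$ is bad, then every $c_i$ has degree $d$ and no $-c_i$ is a square, so Theorem \ref{thm:tool} applies. Almost every sequence contains $\phi_k$ infinitely often, and hence
\[\bar\nu\big(\BigArb(S,\Q(t))\big)\geq\nu(\phi_j)^2>0.\]
Among the integer polynomials of degree at most $d$ with coefficients in $[-B,B]$, the proportion of bad ones is at most $(\sqrt B+1)/(2B+1)\leq1/\sqrt B$. So the proportion of $s$-element sets containing a bad polynomial is at most $s/\sqrt B$.
\end{proof}

\begin{remark}
We have not needed the explicit test \cite[Theorem 1.4]{DHHJ}. For completeness, here is its statement, with essentially its original proof. \emph{Let $c_1,\dots,c_s\in\Z[t]$. Suppose that $c_j'\equiv1\pmod 2$, and that $c_k$ has odd leading coefficient and degree $d=\max_i\deg c_i$. If $\theta_1=\phi_j$, then $\gamma$ is stable over $\Q(t)$, and $K_n/K_{n-1}$ is maximal whenever $\theta_n=\phi_k$.}

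Indeed, $f_n'\equiv1\pmod2$ for all $n$, whereas a square in $\Z[t]$ has derivative divisible by $2$. As $\Z[t]$ is integrally closed, Lemma \ref{lem:stable} gives stability. If $\theta_n=\phi_k$, then by \eqref{eq:roots} the polynomial $f_n$ has $2^{n-1}d$ roots in $\cO$, all simple. Since $\deg(f_1\cdots f_{n-1})\leq(2^{n-1}-1)d$, one of them is primitive, and Lemma \ref{lem:maximal} applies.
\end{remark}

\section{The density of prime divisors}\label{sec:density}

Let $p_n$ be the proportion of elements of $G_n$ that fix at least one point of $R_n$. The description of a maximal step by independent coin tosses, used in the next proof, is taken from \cite[\S5]{JonesTowers}. The use of the mean is modelled on the extinction of critical branching processes.

\begin{lemma}\label{lem:fixed}
If $\gamma$ is big, then $p_n\to0$.
\end{lemma}

\begin{proof}
An element fixing $\beta\in R_n$ also fixes $\theta_n(\beta)\in R_{n-1}$. So the sequence $(p_n)$ is nonincreasing, and has a limit $p$.

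Let $X$ be the number of points of $R_{n-1}$ fixed by a uniformly random element of $G_{n-1}$. This action is transitive, so $\mathbf{E}[X]=1$ by Burnside's lemma. Hence $\mathbf{E}[X\mid X>0]=1/p_{n-1}$.

Suppose that $K_n/K_{n-1}$ is maximal. Its Galois group then exchanges the members of the pairs $\pm\beta$ in $R_n$ independently. A lift of $\sigma\in G_{n-1}$ to $G_n$ has no fixed point exactly when it exchanges the pair above each fixed point of $\sigma$. Such lifts make up a fraction $2^{-X(\sigma)}$ of all lifts. By convexity of $u\mapsto2^{-u}$,
\[p_{n-1}-p_n=p_{n-1}\,\mathbf{E}\big[2^{-X}\mid X>0\big]\geq p_{n-1}\,2^{-1/p_{n-1}}.\]
This holds for infinitely many $n$, and the left side tends to $0$. If $p$ were positive, the right side would be at least $p\,2^{-1/p}>0$. Hence $p=0$.
\end{proof}

We use the Chebotarev density theorem in the following form. If $L/K$ is a Galois extension of number fields and $C\subseteq\Gal(L/K)$ is closed under conjugation, then the unramified primes with Frobenius class in $C$ have natural density $\#C/[L:K]$.

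\begin{proof}[Proof of Theorem \ref{thm:density}]
Fix $n$. Discard the finitely many primes at which $a_0$ or some $c_i$ is not integral, those dividing the discriminant of $\gamma_n$, and those dividing a nonzero $\gamma_m(a_0)$ with $m<n$. Any remaining $\p\in P(\gamma,a_0)$ divides
\[\gamma_N(a_0)=\gamma_n\big(\theta_{n+1}\circ\dots\circ\theta_N(a_0)\big)\]
for some $N\geq n$. So $\gamma_n$ has a root in the residue field of $\p$. Since $\gamma_n$ is separable modulo $\p$, the prime $\p$ is unramified in $K_n$, and its Frobenius elements fix a point of $R_n$. By the Chebotarev density theorem, the upper density of $P(\gamma,a_0)$ is at most $p_n$. Letting $n\to\infty$ and applying Lemma \ref{lem:fixed} completes the proof.
\end{proof}

\end{document}
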